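# Regular Variation of Subcritical Cluster Sizes in the Soft Boolean Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact tail asymptotics are obtained for the number of vertices in a subcritical cluster of the soft Boolean model with regularly varying weights. The degrees may have infinite variance, a case in which even the tail exponent was unknown. At low intensity the result confirms a conjecture of Jahnel, Lüchtrath and Ortgiese over the whole conjectured range of parameters, and it identifies the constant. We extend it to larger intensities under an annulus-crossing condition or a finite-mean condition, and derive a Fréchet limit for the largest cluster in a box.

## 1. Introduction

We study the tail of the number $R$ of vertices in a subcritical cluster of the soft Boolean model [8]. Fix $d\ge1$, $\delta>1$, $\beta>0$ and a continuous distribution $F$ on $[1,\infty)$. The vertices $a=(x,w)$ form a Poisson process on $\mathbb R^d\times[1,\infty)$ with intensity $da=dx\,F(dw)$, and $w$ is called the weight of $a$. Given the vertices, each pair $a=(x,w)$, $b=(y,u)$ is joined independently with probability
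$$p(a,b)=\rho\Big(\frac{|x-y|^d}{\beta\max(w,u)}\Big),\qquad \rho(t)=\min(1,t^{-\delta}).\tag{1.1}$$
Let $W$ have distribution $F$, add a vertex $(0,W)$, and let $R$ be the size of its cluster. Put $\beta_c=\sup\{\beta:R<\infty\text{ a.s.}\}$.

Two familiar models arise as limits. For $\delta=\infty$ one gets a version of the Boolean model with random radii, and for constant weights one gets long-range percolation. In general a vertex of large weight $w$ has about $c\beta w$ neighbours, where $c=v_d\delta/(\delta-1)$ and $v_d$ is the volume of the unit ball. The degrees therefore inherit the tail of $F$.

Throughout, $F$ is regularly varying: $\overline F(w)=L(w)w^{-\alpha}$ with $L$ slowly varying and $\alpha>1$. By Karamata's theorem [3],
$$\mathbb E[W;W>x]\sim\frac{\alpha}{\alpha-1}\,x\overline F(x),\qquad \mathbb E[W^k;W<x]\sim\frac{\alpha}{k-\alpha}\,x^k\overline F(x)\quad(k>\alpha).\tag{1.2}$$

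For Pareto weights, $\beta_c>0$ if $\alpha>1+1/\delta$, and $\beta_c=0$ if $\alpha<1+1/\delta$ [9]. Jahnel, Lüchtrath and Ortgiese [12], whose $\gamma$ is our $1/\alpha$, proved that $\mathbb P(R>n)\asymp n^{1-\alpha}$ when $\alpha>2$ and $\beta$ is small. They conjectured that this remains true for all $\alpha>1+1/\delta$, and also for all $\beta<\beta_c$. Their upper bound comes from a dominating branching process, which has infinite offspring mean when $\alpha\le2$. In that range their result on the diameter gives only $\mathbb P(R>n)\le n^{-(\alpha-1)(\delta-1)/\delta+o(1)}$.

For two added vertices $a,b$, let $g_s(a,b)$ be the probability that they are joined by a path whose interior vertices all have weight less than $s$. Define
$$m(w,u)=\int_{\mathbb R^d} g_u\big((0,w),(x,u)\big)\,dx,\qquad w\ge u.$$
Let $\xi_1,\xi_2,\ldots$ be i.i.d. with $\mathbb P(\xi_1>t)=\rho(t)$, and put
$$h(k)=\beta v_d\,\mathbb E\max(\xi_1,\ldots,\xi_k),\qquad \kappa=\mathbb E\,h(R).\tag{1.3}$$
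Note that $h(k)\asymp k^{1/\delta}$. We prove:

**Theorem 1.1.** *Consider the condition*

**(C)** *there are $A<\infty$ and $\theta\in(0,1]$ such that $\mathbb EW^{1+\theta}<\infty$ and $m(w,u)\le Awu^\theta$ for all $w\ge u\ge1$.*

(i) *Under* **(C)**, *$\kappa<\infty$ and*
$$\mathbb P(R>n)\sim\mathbb E[\kappa W;\kappa W>n]\sim\frac{\alpha}{\alpha-1}\,\kappa^\alpha\,n\overline F(n)\quad\text{as }n\to\infty.\tag{1.4}$$

(ii) *Let $L_t$ be the largest component size and $M_t$ the largest weight in the graph induced on a cube of volume $t$. Under* **(C)**, *$L_t/M_t\to\kappa$ in probability. Hence, if $t\overline F(a_t)\to1$, then $\mathbb P(L_t\le\kappa a_tx)\to\exp(-x^{-\alpha})$ for $x>0$.*

(iii) *Each of the following implies* **(C)**:

(a) *$\mathbb EW^{1+1/\delta}<\infty$ and $\beta\le\big(2^{d\delta+3}c\,\mathbb EW^{1+1/\delta}\big)^{-1}$;*

(b) *$\mathbb EW^2<\infty$ and $\mathbb ER<\infty$;*

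(c) *$\delta>2$, $\alpha>\delta/(\delta-1)$, and the probability $\pi(t)$ that some path leads from $\{|x|\le t\}$ to $\{|x|>2t\}$ tends to $0$ as $t\to\infty$. If $d=1$, the first two requirements imply the third for every $\beta$.*

Parts (i) and (iii)(a) settle the conjecture of [12] on the range of $\alpha$, with asymptotic equivalence in place of two-sided bounds. The moment condition in (a) cannot be weakened, since (1.4) and $\kappa<\infty$ together force $\mathbb EW^{1+1/\delta}<\infty$. Case (b) is also sharp: if $\mathbb EW^2<\infty$, then $\mathbb P(R>n)=O(n\overline F(n))$ implies $\mathbb ER<\infty$. Case (c) is the subcritical phase defined by annulus crossings, as studied in [7] and [11].

The method is taken from the work of Asmussen and Foss [2] on the fixed-point equation
$$V\overset{\mathcal D}{=}Q+\sum_{i=1}^N V_i\tag{1.5}$$
and its multitype version. They remove types one at a time, absorbing the individuals of a removed type into those that remain. They then treat the one-type equation by adding a multiple of the exploration walk and applying the theorem of Foss and Zachary [6]. Here the types are the weights, and we remove them in increasing order. Because the removal is carried out in the spatial graph, it leads to a triangular system of linear inequalities that is solvable even when $\mathbb EW^2=\infty$. The random walk argument is used when $\mathbb EW^2<\infty$.

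**Remark 1.1.** The conjecture of [12] on the range of $\beta$ is settled here only in part. It follows in full for $d=1$, $\delta>2$, $\alpha>\delta/(\delta-1)$, where $\beta_c=\infty$. We do not prove that **(C)** holds for all $\beta<\beta_c$ in general.

### Bibliographical remarks

For the subcritical configuration model with finite-variance degrees, Janson [13] showed that the largest component is asymptotically proportional to the largest degree. Theorem 1.1(ii) is a spatial counterpart, in which a fractional moment of $R$ takes the place of the mean. Splitting a path at its heaviest vertex, and the convolution estimate used for case (a), come from [9] and are also used in [12]. The blocks in Section 5 follow the finite-volume criterion of [5], and the Appendix uses a tree-graph bound in the manner of [1]. On the relation between annulus crossings and $\beta_c$ in the Boolean model, see [4] and the references there.

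## 2. Outline of proof

Formula (1.4) expresses a single big jump. A vertex of large weight $w$ is joined to a given cluster of $k$ light vertices from a set of positions of effective volume about $wh(k)$. This can be read in two directions. The heavy vertex collects about $\kappa w$ vertices, and a typical vertex is collected by one of weight in $dw$ with probability about $\kappa wF(dw)$. Integrating over $\kappa w>n$ suggests (1.4).

We use two standard tools. The first is the Mecke formula [14]. The second is the BK inequality for random connection models [10, Theorem 2.1], with the weights and the edges to added vertices treated as marks. We need it in the following form.

> *Take finitely many distinct pairs of added vertices. For each pair require a path through Poisson vertices, possibly with upper bounds on its length and on its interior weights. The probability that such paths exist with pairwise disjoint interiors is at most the product of the individual probabilities.*

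Let $\mathcal C_s(w)$ be the cluster of an added vertex $(0,w)$ when only Poisson vertices of weight less than $s$ are kept. Write
$$R_s(w)=|\mathcal C_s(w)|,\quad r_s(w)=\mathbb ER_s(w),\quad R^*(w)=R_w(w),\quad r^*(w)=r_w(w).$$
Let $H_w$ be the event that $(0,w)$ is the heaviest vertex of its cluster in the full graph. The letter $C$ denotes constants whose value may change.

For a set $\mathcal K$ of vertices, define the subadditive functional
$$\nu_w(\mathcal K)=\int_{\mathbb R^d}\Big[1-\prod_{b\in\mathcal K}\big(1-p((x,w),b)\big)\Big]dx .$$
If no weight in $\mathcal K$ exceeds $w$, then $\nu_w(\mathcal K)\le c\beta w|\mathcal K|$. For fixed finite $\mathcal K$, the substitution $x=w^{1/d}z$ and dominated convergence give
$$\frac{\nu_w(\mathcal K)}{w}\to\int_{\mathbb R^d}\Big[1-\big(1-\rho(|z|^d/\beta)\big)^{|\mathcal K|}\Big]dz=h(|\mathcal K|).\tag{2.1}$$
Translation invariance and the Mecke formula give
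$$m(w,u)=\mathbb E\,\nu_w(\mathcal C_u(u)),\qquad r_s(w)=1+\mathbb E\big[\nu_w(\mathcal C_s(W));W<s\big].\tag{2.2}$$

The proof rests on two propositions. The first describes the effect of a big jump, and the second shows that one is needed.

**Proposition 2.1.** *Under* **(C)**, *$R<\infty$ a.s. and $\kappa<\infty$. Moreover, as $w\to\infty$, $R^*(w)/w\to\kappa$ in $L^1$ and $\mathbb P(H_w)\to1$.*

**Proposition 2.2.** *Under* **(C)**,
$$\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\frac{\mathbb P\big(R_{\epsilon n}(W)>n,\ W<\epsilon n\big)}{n\overline F(n)}=0.$$

They are proved in Sections 3–5. Section 6 verifies **(C)**, and Section 7 finishes the proof.

## 3. Elimination of the light types

The kernel $m(w,u)$ plays the role of an offspring mean matrix from which all types below $u$ have been removed. We also need the version in which all types below the larger weight are allowed on the path:
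$$m^*(w,u)=\int_{\mathbb R^d} g_w\big((0,w),(x,u)\big)\,dx,\qquad w\ge u.$$

**Lemma 3.1.** *Under* **(C)** *there is $B<\infty$ such that*
$$m^*(w,u)\le Bwu^\theta\qquad(u\le w),\tag{3.1}$$
$$r^*(w)\le Bw,\tag{3.2}$$
$$r^*(w)-r_s(w)\le Bw\,\mathbb E[W^{1+\theta};W\ge s]\qquad(s\le w),\tag{3.3}$$
$$r_s(w)\le Bw\big(1+\mathbb E[W^2;W<s]\big)\qquad(w\le s).\tag{3.4}$$

*Proof.* Let $u\le w$, and suppose that $a$ and $b$ are joined through weights less than $w$ but not through weights less than $u$. Take a self-avoiding path between them and split it at its heaviest interior vertex $z=(y,v)$. The Mecke formula and the BK inequality give
$$g_w(a,b)\le g_u(a,b)+\int_{u\le v<w}g_v(a,z)\,g_v(z,b)\,dz .\tag{3.5}$$
Take $a=(0,w)$ and $b=(x,u)$, and integrate over $x$:
$$m^*(w,u)\le m(w,u)+\int_u^w m(w,v)\,m^*(v,u)\,F(dv).$$
Hence $\phi(w)=m^*(w,u)/w$ satisfies
$$\phi(w)\le Au^\theta+A\int_u^w\phi(v)\,v^{1+\theta}F(dv).$$
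Since $p$ is increasing in the weights, $m^*(w,u)\le m(w,w)$, so $\phi$ is locally bounded. Gronwall's lemma gives $\phi(w)\le Au^\theta\exp(A\,\mathbb EW^{1+\theta})$, which is (3.1). Then (3.2) follows from
$$r^*(w)=1+\int_1^w m^*(w,u)\,F(du).\tag{3.6}$$

For (3.3), take a vertex of $\mathcal C_w(w)\setminus\mathcal C_s(w)$ and a self-avoiding path to it from $(0,w)$. The heaviest vertex after the starting point, which may be the endpoint, has weight $v\in[s,w)$. Splitting there gives
$$r^*(w)-r_s(w)\le\int_s^w m(w,v)\,r^*(v)\,F(dv).$$
The same splitting, applied to $\mathcal C_s(w)\setminus\mathcal C_w(w)$ for $w\le s$, gives
$$r_s(w)-r^*(w)\le\int_w^s m^*(v,w)\,r^*(v)\,F(dv).$$
Insert **(C)**, (3.1) and (3.2), use $\theta\le1$, and enlarge $B$. ∎

## 4. Proof of Proposition 2.1

Suppose that the cluster of $(0,W)$ contains a weight of at least $s$. Consider the first such vertex on a path from $(0,W)$. By (3.6) and (3.2), this event has probability at most
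$$\overline F(s)+\int_s^\infty\!\!\int_1^s m^*(v,u)\,F(du)\,F(dv)\le B\,\mathbb E[W;W\ge s],$$
which tends to $0$. Since $R_s(W)<\infty$ a.s. on $\{W<s\}$ by (3.4), we get $R<\infty$ a.s. Considering in the same way the first vertex heavier than $w$,
$$\mathbb P(H_w^c)\le\int_w^\infty m(v,w)\,F(dv)\le A\,\mathbb E[W^{1+\theta};W>w]\to0 .$$

We next find the limit of the mean. Fix $s$. By (2.1), (2.2) and dominated convergence, justified by (3.4),
$$r_s(w)/w\to\kappa_s:=\mathbb E\big[h(R_s(W));W<s\big].$$
Here $\kappa_s\le B$ by (3.2), and $\kappa_s\uparrow\kappa$ as $s\to\infty$. Thus $\kappa<\infty$, and (3.3) gives
$$r^*(w)/w\to\kappa.\tag{4.1}$$

It remains to bound $R^*(w)$ from below. For a Poisson vertex $b$ of weight less than $s$, let $\mathcal K_s(b)$ be its cluster among the Poisson vertices of weight less than $s$ within distance $s$ of $b$. Let $Y_s(w)$ count those such $b=(x,u)$ for which $|x|^d\le sw$ and $(0,w)$ is adjacent to $\mathcal K_s(b)$. Then $Y_s(w)\le R^*(w)$ for $w\ge s$.

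The variable $Y_s(w)$ is a sum of contributions from $O(w)$ unit cubes. Each contribution is bounded by a Poisson(1) variable, and cubes at distance more than $2s$ contribute independently. Hence $\operatorname{Var}Y_s(w)=O(w)$. Computing the mean as in (2.1), we obtain
$$\frac{Y_s(w)}w\overset{\mathbb P}{\to}\kappa_s':=\mathbb E\Big[\int_{|z|^d\le s}\Big(1-\big(1-\rho(|z|^d/\beta)\big)^{|\mathcal K_s((0,W))|}\Big)dz;\ W<s\Big].\tag{4.2}$$
By monotone convergence, $\kappa_s'\uparrow\kappa$. Therefore $\mathbb E(\kappa-R^*(w)/w)^+\to0$, and together with (4.1) this gives convergence in $L^1$. ∎

## 5. Proof of Proposition 2.2

Write $P_\epsilon(n)$ for the probability in the proposition. The boundary case $\alpha=2$, $\mathbb EW^2=\infty$ is treated in the Appendix.

**The case $\alpha<2$.** The elimination of types has done all the work. By Markov's inequality, (3.4) and (1.2),
$$P_\epsilon(n)\le\frac{B\,\mathbb EW}{n}\big(1+\mathbb E[W^2;W<\epsilon n]\big)\sim C\epsilon^{2-\alpha}\,n\overline F(n),$$
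with $C$ independent of $\epsilon$.

**The case $\mathbb EW^2<\infty$.** We reduce the problem to (1.5). Fix $s$ and $\ell$, and call a vertex *light* if its weight is less than $s$ and *heavy* otherwise. The *block* of a light vertex $b$ is its cluster among the light vertices within distance $\ell$ of $b$. The *exits* of the block are the other vertices adjacent to it.

Explore the cluster as follows, starting with $(0,W)$ as the only pending vertex. Take a pending vertex and reveal its undiscovered neighbours. The heavy ones become pending. For each light one in turn, explore its block among the undiscovered vertices, and make the exits pending.

At every stage the undiscovered vertices form a Poisson process of intensity at most $da$, and their edges to each other and to unprocessed vertices are unexamined. We may restore the full intensity by adding independent points. This can only enlarge neighbourhoods, blocks and sets of exits.

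The weights of the new neighbours of a pending vertex of weight $w$ have intensity at most $c\beta\max(w,u)F(du)\le\lceil w\rceil c\beta uF(du)$. We therefore replace that vertex by $\lceil w\rceil$ independent *units*, each of which acts as follows.

- It draws a Poisson sample of weights with intensity $c\beta uF(du)$.
- Each light member of the sample receives an independent block $\mathcal K$, with its exits.
- The heavy exits of $\mathcal K$, whose weights have intensity at most $c\beta|\mathcal K|uF(du)$ on $[s,\infty)$, are supplemented so as to have exactly that intensity.

Let $Q$ be one plus the total size of the blocks of a unit. Let $N$ be the sum of $\lceil u\rceil$ over the weights $u$ of its heavy members and of all its exits. Then $R$ is stochastically bounded by the total of the $Q$'s in a Galton–Watson forest with $\lceil W\rceil$ ancestors and i.i.d. pairs $(Q,N)$. For $\epsilon n>s$, the same holds for $R_{\epsilon n}(W)$ with $N$ replaced by $N'$, the sum restricted to weights below $\epsilon n$.

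By (3.4), $\mathbb EQ\le1+c\beta\int_1^s u\,r_s(u)F(du)$ is bounded uniformly in $s$ and $\ell$. The heavy vertices contribute at most $2c\beta\,\mathbb E[W^2;W\ge s]\,\mathbb EQ$ to $\mathbb EN$. Fix $s$ so that this is below $1/2$. The light exits of the block of $b$ belong to the light cluster of $b$ and lie at distance more than $\ell$ from $b$. By (3.4) and dominated convergence, their contribution tends to $0$ as $\ell\to\infty$. So we can fix $\ell$ with $\mathbb EN<1$.

Following [2], choose $\lambda>0$ so large that $\psi=Q+\lambda(N-1)$ has negative mean, and put $\psi'=Q+\lambda(N'-1)\le\psi$. We can write
$$\psi=\psi_0+\lambda\sum_{j=1}^J\lceil\widehat W_j\rceil ,$$
where the $\widehat W_j$ are i.i.d. with law proportional to $uF(du)$ on $[s,\infty)$, and independent of $(\psi_0,J)$. Both $\psi_0$ and $J$ have all moments. Indeed, a block has at most one plus a Poisson number of vertices, and given the block, its number of exits is Poisson with mean $O(|\mathcal K|)$.

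Conditioning on $(\psi_0,J)$ and using Potter's bounds [3] for domination gives
$$\mathbb P(\psi>x)\sim\mathbb EJ\;\mathbb P(\lambda\widehat W_1>x)\sim Cx\overline F(x).\tag{5.1}$$
For an integer $k>\alpha$, Markov's inequality with the $(k-1)$th moment and (1.2) give
$$\mathbb P(\psi'>n/4)\le Cn^{1-k}\big(1+\mathbb E[W^k;W<\epsilon n]\big)\sim C\epsilon^{k-\alpha}\,n\overline F(n).\tag{5.2}$$

Take i.i.d. copies $(Q_i,N_i,N_i')$, independent of $W$, and let $\Psi_j$ and $\Psi'_j$ be the partial sums of the $\psi_i$ and the $\psi_i'$. Let $\tau$ be the first $j$ with $\sum_{i\le j}(N_i-1)=-\lceil W\rceil$, and define $\tau'\le\tau$ in the same way from the $N_i'$. Then $\mathbb E\tau=\mathbb E\lceil W\rceil/(1-\mathbb EN)<\infty$. The total of the $Q$'s in the truncated forest is distributed as
$$\sum_{i\le\tau'}Q_i=\lambda\lceil W\rceil+\Psi'_{\tau'} .$$

Let $\epsilon<1/(8\lambda)$ and let $n$ be large. If $W<\epsilon n$ and this total exceeds $n$, then $\Psi'_{\tau'}>3n/4$. One possibility is that $\psi_i'>n/4$ for some $i\le\tau$. Otherwise $\Psi'$ first exceeds $n/4$ by time $\tau$, is then at most $n/2$, and later rises by more than $n/4$. By Wald's identity and the strong Markov property,
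$$P_\epsilon(n)\le\mathbb E\tau\;\mathbb P(\psi'>n/4)+\mathbb P\Big(\max_{j\le\tau}\Psi_j>n/4\Big)\,\mathbb P\Big(\sup_j\Psi_j>n/4\Big).\tag{5.3}$$

The theorem of Foss and Zachary [6] applies to a random walk whose increments have a finite negative mean and a regularly varying tail. It states that for any stopping time $\tau$ of finite mean, in a filtration in which future increments are independent of the past,
$$\mathbb P\Big(\max_{j\le\tau}\Psi_j>x\Big)\sim\mathbb E\tau\,\mathbb P(\psi>x).$$
Since $\sup_j\Psi_j<\infty$ a.s., (5.1) shows that the last term of (5.3) is $o(n\overline F(n))$. The first term is handled by (5.2). ∎

## 6. Verification of condition (C)

**Case (a).** Write $D=|x-y|^d$. For $\gamma_1\ge\gamma_2>0$,
$$\int_{\mathbb R^d}\rho\Big(\frac{|x-z|^d}{\gamma_1}\Big)\rho\Big(\frac{|z-y|^d}{\gamma_2}\Big)dz\le2^{d\delta+1}c\,\gamma_2\Big(\frac{\gamma_1}D\Big)^\delta .\tag{6.1}$$
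To see this, note that one of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$. Bound the corresponding factor, integrate the other, and use $\gamma_1\gamma_2^\delta\le\gamma_2\gamma_1^\delta$.

We claim that for $w\ge u$,
$$g_u\big((x,w),(y,u)\big)\le\min(1,G),\qquad G=\big(2\beta wu^{1/\delta}/D\big)^\delta .\tag{6.2}$$
We prove this for paths with at most $k$ edges, by induction on $k$. A direct edge has probability at most $G/2$. A longer path splits at its heaviest interior vertex, of weight $v<u$, into two shorter paths.

Apply the BK inequality, the induction hypothesis, and (6.1) with $\gamma_1=2\beta wv^{1/\delta}$ and $\gamma_2=2\beta uv^{1/\delta}$. The longer paths then contribute at most
$$2^{d\delta+2}c\beta\,u\Big(\frac{2\beta w}D\Big)^\delta\int_1^u v^{1+1/\delta}F(dv)\le2^{d\delta+2}c\beta\,\mathbb EW^{1+1/\delta}\,G\le G/2 .$$
This proves (6.2). Integrating it gives **(C)** with $\theta=1/\delta$ and $A=2c\beta$.

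**Case (b).** By (2.2), $r^*(u)\le1+c\beta u\,\mathbb ER$ and $m(w,u)\le c\beta w\,r^*(u)$. So **(C)** holds with $\theta=1$.

**Case (c).** Choose $\theta$ with $1/(\delta-1)<\theta<\min(1,\alpha-1)$. Since $m(w,u)\le m(\max(w,u_0),u_0)$ for $u\le u_0$, it suffices to treat large $u$.

Keep only the Poisson vertices of weight less than $u$, and add the root $(0,u)$. Tile space by cubes of volume $V=u^{1+\theta}$, and let $\Delta_0$ contain the root. Measure distances $\|\Delta-\Delta'\|$ between cubes in the maximum norm, in units of the side length. If a cube $\Delta$ contains $n_\Delta$ vertices, with weights $w_1,w_2,\ldots$, put
$$Z_\Delta=1+\frac{n_\Delta}V+u^{-\delta}\sum_i w_i^\delta .$$
The $Z_\Delta$ are independent. Apart from the root, the last term is compound Poisson with jumps at most $1$ and mean at most $\mathbb EW^{1+\theta}$. So every moment of $Z_\Delta$ is bounded uniformly in $u$.

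Call an edge *long* if its ends lie in cubes at distance at least $2$, and *short* otherwise. Given the vertices, two such cubes are joined by an edge with probability at most
$$\eta\,Z_\Delta Z_{\Delta'}\|\Delta-\Delta'\|^{-d\delta},\qquad \eta=Cu^\delta V^{1-\delta}.\tag{6.3}$$
Our choice of $\theta$ ensures that $\eta\to0$ as $u\to\infty$.

Call $\Delta\neq\Delta_0$ *crossed* if a path of short edges between Poisson vertices leads from $\Delta$ to a cube at distance $2$. This event depends only on the cubes within distance $2$ of $\Delta$. Covering $\Delta$ by boundedly many balls of radius $V^{1/d}/4$ shows that its probability is at most $\eta'=C\pi(V^{1/d}/4)$, which also tends to $0$. Declare $\Delta_0$ crossed.

Allow a step from $\Delta$ to $\Delta'$ in either of two situations:

- $\Delta$ is crossed and $\|\Delta-\Delta'\|=2$;
- a long edge joins $\Delta'$ to some cube $\Delta''$ with $\|\Delta''-\Delta\|\le1$.

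Follow a self-avoiding path from the root. Take a step whenever the path uses a long edge, or arrives by a short edge at distance $2$ from the current cube. This shows that every cube meeting $\mathcal C_u(u)$ is within distance $1$ of the end of a chain of allowed steps from $\Delta_0$. By erasing loops we may take the chain to be self-avoiding.

Fix such a chain with $k$ steps, the cubes $\Delta''$ for its long steps, and a cube $\Delta^*$ within distance $1$ of its end. Suppose that $i$ steps are long and that $j$ are crossings from cubes other than $\Delta_0$, so that $i+j\ge k-1$. We use three facts.

- An unordered pair of cubes serves at most two long steps, so each long step may be charged the square root of (6.3).
- In the resulting product, at most $2k+1$ of the variables $Z_\Delta$ occur, including $Z_{\Delta^*}$, each to a bounded power.
- At least $j/5^d$ of the crossing events are independent.

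Given the vertices, long edges are independent of short ones. So the Cauchy–Schwarz inequality gives
$$\mathbb E\big[Z_{\Delta^*};\text{ all steps are allowed}\big]\le C^{k+1}\,\eta^{i/2}\,(\eta')^{j/(2\cdot5^d)}\prod_{\text{long steps}}\|\Delta''-\Delta'\|^{-d\delta/2}.$$
As $\delta>2$, each factor of the product is summable over $\Delta'$. For large $u$ the sum over all chains is therefore dominated by a convergent geometric series, and
$$\mathbb E\sum_{\Delta\text{ meets }\mathcal C_u(u)}Z_\Delta\le C .\tag{6.4}$$

Now let $w\ge u$, and let $\mathcal K$ be the set of vertices in $\Delta$. Integrate separately over the cubes within distance $1$ of $\Delta$ and over the rest of space:
$$\nu_w(\mathcal K)\le3^dV+\int_{\mathbb R^d}\min\big(1,Cn_\Delta w^\delta|x|^{-d\delta}\big)dx\le C\big(V+wn_\Delta^{1/\delta}\big)\le CZ_\Delta\,wu^\theta .$$
The last step uses $V\le wu^\theta$ and $V^{1/\delta}\le u^\theta$. Subadditivity of $\nu_w$, (2.2) and (6.4) now give **(C)**.

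Finally let $d=1$, and return to the full graph. A vertex $(x,w)$ has a lighter neighbour on the other side of the origin with probability at most $\min(1,Cw^\delta|x|^{1-\delta})$. The integral of this against $da$ is at most $C\,\mathbb EW^{\delta/(\delta-1)}<\infty$. Since degrees are finite, only finitely many edges pass over the origin.

For large $t$ there is thus a positive probability that no such edge has both ends outside $[-t,t]$. Independently, $[-t,t]$ contains no vertex with positive probability. So with positive probability no edge passes over the origin. By the ergodic theorem, the integers over which no edge passes have positive density. Both $(t,2t)$ and $(-2t,-t)$ then contain such an integer for all large $t$, and $\pi(t)\to0$. ∎

## 7. Proof of Theorem 1.1 completed

Part (iii) was proved in Section 6.

**Part (i).** Let $M$ be the largest weight in the cluster of $(0,W)$, and put $X_w=R^*(w)\mathbf 1_{H_w}$. Clusters are finite and weights are distinct, so each cluster has a unique heaviest vertex. Count every vertex at the heaviest vertex of its cluster. The Mecke formula and translation invariance give
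$$\mathbb P(R>n,\ M\ge\epsilon n)=\int_{\epsilon n}^\infty\mathbb E[X_w;X_w>n]\,F(dw).\tag{7.1}$$

By Proposition 2.1, $\mathbb E|X_w-\kappa w|=o(w)$. Hence for fixed $\epsilon,\eta>0$,
$$\mathbb E[X_w;X_w>n]=\kappa w\,\mathbf 1(\kappa w>n)+o(w)$$
as $n\to\infty$, uniformly over $w\ge\epsilon n$ with $|\kappa w-n|>\eta n$. By (1.2), the error term integrates to $o(n\overline F(n))$. By (3.2) and (1.2), the range $|\kappa w-n|\le\eta n$ contributes at most $C\eta\,n\overline F(n)$ for large $n$.

Letting $\eta\downarrow0$, we see that for every $\epsilon<1/\kappa$ the right side of (7.1) is asymptotic to $\mathbb E[\kappa W;\kappa W>n]$. The remaining probability $\mathbb P(R>n,M<\epsilon n)$ is at most $P_\epsilon(n)$. Proposition 2.2 and (1.2) now yield (1.4).

**Part (ii).** The ratio $M_t/a_t$ converges to the Fréchet law, and $a_t=o(t)$. Fix $\eta>0$.

Suppose that the cube contains a component with more than $\eta a_t$ vertices, all of weight less than $\epsilon a_t$. Counting these vertices shows that this has probability at most
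$$\frac{t}{\eta a_t}\,P_{\epsilon/\eta}(\eta a_t).$$
By Proposition 2.2, this bound tends to $0$ as $t\to\infty$ and then $\epsilon\downarrow0$.

Every other component with more than $\eta a_t$ vertices has a heaviest vertex, of weight $w\ge\epsilon a_t$, and is contained in that vertex's cluster of lighter vertices. The expected number of vertices in the cube with weight at least $\epsilon a_t$ stays bounded. By the Mecke formula and Proposition 2.1, with probability tending to $1$ each such cluster has at most $(\kappa+\eta)w$ vertices. Thus, with probability tending to $1$,
$$L_t\le\max\big(\eta a_t,(\kappa+\eta)M_t\big).$$

For the lower bound, choose $s$ with $\kappa_s'>\kappa-\eta$. The count $Y_s(w)$ involves only vertices within distance $(sw)^{1/d}+s$ of the added vertex. Since $a_t=o(t)$, with probability tending to $1$ the heaviest vertex of the cube is farther than $(sM_t)^{1/d}+s$ from the boundary. Apply (4.2), as above, to all vertices of weight at least $\epsilon a_t$, and let $\epsilon\downarrow0$. This gives $L_t\ge(\kappa-\eta)M_t$ with probability tending to $1$. Now let $\eta\downarrow0$. ∎

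## Appendix A. Proof of Proposition 2.2 in the boundary case

Let $\alpha=2$ and $\mathbb EW^2=\infty$. Then $\theta<1$ in **(C)**, and $\Lambda(w)=1+\mathbb E[W^2;W<w]$ is slowly varying.

The quantity $\mathbb E[R_s(W)^2;W<s]$ is the mean number per unit volume of ordered triples of vertices, not necessarily distinct, that are connected in the graph of weights less than $s$. Every such triple is joined to some vertex $v$ by three paths, possibly trivial, that meet only at $v$. Let $z$ be the heaviest vertex on these paths, and let $w$ be its weight.

Either $z=v$, or $z$ cuts one of the three paths in two. By the Mecke formula and the BK inequality,
$$\mathbb E[R_s(W)^2;W<s]\le\int_1^s\Big[r^*(w)^3+3r^*(w)\int_1^w m^*(w,u)\,r_w(u)^2F(du)\Big]F(dw).$$
By (3.1) and (3.4), the inner integral is at most
$$Cw\Lambda(w)^2\,\mathbb E[W^{2+\theta};W<w]\le Cw^{1+\theta}\Lambda(w)^3=O(w^2).$$
So by (3.2) the whole expression is at most $C\,\mathbb E[W^3;W<s]$. Markov's inequality and (1.2) give
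$$P_\epsilon(n)\le Cn^{-2}\,\mathbb E[W^3;W<\epsilon n]\sim C\epsilon\,n\overline F(n),$$
as required. ∎
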